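\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,textheight=23cm,textwidth=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bs}{\backslash}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SO}{\operatorname{SO}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{satz}[lemma]{Theorem}
\newtheorem{propo}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{A trace formula for non-unitary representations of a cocompact subgroup}
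\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Selberg trace formula to all trace class representations, unitary or not, of a closed cocompact subgroup of any locally compact group. For a uniform lattice in a connected Lie group without compact Levi factors we determine exactly when the underlying filtration can be indexed by the natural numbers for every finite-dimensional twist.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a uniform lattice in a Lie group $G$, let $\chi$ be a finite-dimensional representation of $\Gamma$, and let $R$ be the right regular representation on $L^2(\Gamma\bs G,\chi)$. For unitary $\chi$ this is a direct sum of irreducible representations $\pi$ with finite multiplicities $m(\pi)$. The two ways of computing $\tr R(f)$ for $f\in C_c^\infty(G)$ then give Selberg's formula
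\begin{equation}\label{selberg}
\sum_\pi m(\pi)\tr\pi(f)=\sum_{[\gamma]}\vol(\Gamma_\gamma\bs G_\gamma)\,\mathcal O_\gamma(f)\tr\chi(\gamma),
\end{equation}
in which $\Gamma_\gamma$, $G_\gamma$ are centralizers and $\mathcal O_\gamma(f)$ is the orbital integral.

For non-unitary $\chi$ and semisimple $G$, a trace formula on $\Gamma\bs G/K$ is due to M\"uller \cite{mueller}. Deitmar and Monheim \cite{DM} obtained (\ref{selberg}) itself, for $G$ connected semisimple with finite center and $\Gamma$ torsion free. They replace the direct sum by a filtration
\begin{equation}\label{fil}
0=V_0\subset V_1\subset V_2\subset\cdots,\qquad \overline{\textstyle\bigcup_i V_i}=L^2(\Gamma\bs G,\chi),
\end{equation}
with irreducible quotients, which we shall call an \emph{$\N$-filtration}. Deitmar \cite{D19} went on to arbitrary Lie groups, with a filtration indexed by an unspecified linearly ordered set. He also states (\ref{selberg}) for locally compact groups, by a short reduction to Lie groups which does not construct a filtration. In \cite{D24} he treats filtrations of compact representations of semisimple Lie groups and of totally disconnected groups.

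In this work we first remove the assumptions that the subgroup be discrete and the twist finite-dimensional. Let $H$ be any closed cocompact subgroup of any locally compact group $G$, and let $\chi$ be a Hilbert space representation of $H$. By Theorem \ref{traceformula}, the representation on $L^2(H\bs G,\chi)$ is of trace class if and only if $\chi$ is, and in that case
\begin{equation}\label{general}
\sum_{\pi}m_{H,\chi}(\pi)\tr\pi(f)=\int_G b(x)\,\tr\Big(\int_H f(x^{-1}hx)\chi(h)\,dh\Big)\,dx,
\end{equation}
where $b$ is a cut-off function for $H\bs G$. Thus the trace formula holds whenever the traces exist. Its spectral side comes from Theorem \ref{spectral}: every trace class representation of a locally compact group on a Banach space has a filtration with irreducible graded parts, its character is the sum of their characters, and it determines their multiplicities.

Secondly, we ask when the stronger conclusion (\ref{fil}) of \cite{DM} holds for a uniform lattice in a connected Lie group. By Theorem \ref{lie} it holds for all $\chi$ as soon as $\Ad(\Gamma)$ is Zariski dense in $\Ad(G)$. It fails for the lattice $\Z^2$ in the motion group of the plane. If the Lie algebra of $G$ has no compact simple quotient, then this is the only kind of obstruction: \emph{an $\N$-filtration exists for every $\chi$ if and only if $G$ has no Euclidean motion quotient in which a finite index subgroup of $\Gamma$ acts by translations.} In the presence of compact simple quotients this criterion becomes false (Example \ref{salem}). There we obtain a necessary and a sufficient condition, but no characterization.

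The use of a left-invariant Laplacian in place of the Casimir operator is taken from \cite{D19}. Unlike that paper we need only the completeness of its generalized eigenvectors and no convergent expansion. We prove completeness by Keldysh's method, see \cite{GK}. Counting eigenvalues along a maximal chain goes back to Ringrose \cite{ringrose}, and comparing non-unitary representations through operators of finite rank to Fell \cite{fell}. Proposition \ref{reductive} adapts the argument of \cite{DM}, and Proposition \ref{mackey} adapts Mackey's normal subgroup analysis \cite{mackey}. For the reducibility of non-unitary induced representations of motion groups, which underlies our counterexamples, see \cite{williams} and the work of Fell and Thieleker discussed there.

\section{Preliminaries}

Let $G$ be a locally compact group. All Haar measures are left Haar measures. The group $G$ has an open subgroup $G'$ with arbitrarily small compact normal subgroups $M$ such that $G'/M$ is a Lie group. Bruhat's space $C_c^\infty(G)$ is spanned by the translates of the spaces $C_c^\infty(G'/M)$, see \cite{bruhat} or \cite[Section 1]{DvD}. It is an inductive limit of Fr\'echet spaces, and the translates of a test function depend continuously on the group elements. Restriction to a closed subgroup $H$ is a continuous surjection onto $C_c^\infty(H)$. By the theorem of Dixmier and Malliavin \cite{DiMa}, every test function is a finite sum of convolution products of test functions.

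\begin{defn}
\begin{itemize}
\item A \emph{representation} $(\pi,V)$ is a strongly continuous representation on a complex Banach space. Subrepresentations are closed, and a non-zero representation is \emph{irreducible} if it has only the two obvious ones.
\item An operator $S$ on $V$ is of \emph{trace class} if $S=BTA$, where $T$ is a trace class operator between Hilbert spaces and $A,B$ are bounded. For a Hilbert space $V$ this is the usual notion.
\item A representation is of \emph{trace class} if $\pi(f)=\int_Gf(g)\pi(g)\,dg$ is of trace class for all $f\in C_c^\infty(G)$.
\item Two irreducible representations $X,Y$ are \emph{(Naimark) equivalent} if there is a subrepresentation of $X\oplus Y$ whose projections to $X$ and to $Y$ are injective with dense image.
\end{itemize}
\end{defn}

\begin{lemma}\label{ideal}
The non-zero eigenvalues of a trace class operator $S$, counted with algebraic multiplicity, are absolutely summable, and their sum $\tr S$ is linear in $S$. The operator induced by $S$ on a subquotient is of trace class. Trace class operators are nuclear, and a product of three nuclear operators is of trace class.
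\end{lemma}

\begin{proof}
The operators $BTA$ and $TAB$ have the same non-zero eigenvalues with the same multiplicities. By Lidskii's theorem these are absolutely summable with sum $\tr(TAB)$. Linearity follows by factoring $S_1+S_2$ through $T_1\oplus T_2$. If $Y_0\subset Y_1$ are closed and $S$-stable, the operator on $Y_1/Y_0$ factors through the map $\overline{AY_1}/\overline{AY_0}\to B^{-1}Y_1/B^{-1}Y_0$ induced by $T$, which is a compression of $T$.

As $T$ is nuclear, so is $S$. Conversely, write a nuclear operator as $\sum_js_j\,\xi_j(\cdot)v_j$ with $\|\xi_j\|=\|v_j\|=1$ and summable $s_j\ge0$. It factors as $BA$ through $\ell^2$, where $Av=(s_j^{1/2}\xi_j(v))_j$ and $Bx=\sum_js_j^{1/2}x_jv_j$. In a product $B_1(A_1B_2)(A_2B_3)A_3$ of three such operators both brackets are Hilbert--Schmidt.
\end{proof}

Hence subquotients of trace class representations are of trace class. By Dixmier--Malliavin, a representation is of trace class as soon as all $\pi(f)$ are nuclear. We call $f\mapsto\tr\pi(f)$ its \emph{character}.

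\begin{defn}\label{hilbertspace}
Let $H\subset G$ be a closed cocompact subgroup and $(\chi,V_\chi)$ a representation of $H$ on a Hilbert space. Choose $b\in C_c(G)$ with $b\ge0$ and
\[
\int_Hb(h^{-1}x)\,dh=1\qquad(x\in G).
\]
Choose also a compact set $C$ whose interior contains the support of $b$. We let $L^2(H\bs G,\chi)$ be the completion of the space of continuous functions $\varphi:G\to V_\chi$ with $\varphi(hx)=\chi(h)\varphi(x)$ in the norm $(\int_C\|\varphi(x)\|^2dx)^{1/2}$.
\end{defn}

Every compact set is covered by finitely many sets $hC$. Therefore the space does not depend on the choices, and $R(g)\varphi(x)=\varphi(xg)$ defines a representation on it. If $F$ is a finite-dimensional representation of $G$, then sending $v\otimes\varphi$ to $x\mapsto F(x)v\otimes\varphi(x)$ gives
\begin{equation}\label{tensor}
F\otimes L^2(H\bs G,\chi)\cong L^2(H\bs G,F\otimes\chi).
\end{equation}

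\section{The spectral decomposition of the Laplace operator}

Let $G$ be a Lie group, $X_1,\dots,X_d$ a basis of its Lie algebra $\g$, and
\[
\Delta=-X_1^2-\dots-X_d^2\in U(\g_\C).
\]
We need the following special case of Langlands' theorem on strongly elliptic operators.

\begin{satz}\label{langlands}\emph{\cite{langlands}, \cite[Theorem I.5.1]{robinson}}
Let $(\pi,V)$ be a representation of $G$. The operator $\pi(\Delta)$ on the smooth vectors $V^\infty$ has a closure $D$, and $-e^{i\theta}D$ generates a strongly continuous semigroup whenever $|\theta|<\pi/2$.
\end{satz}

\begin{propo}\label{complete}
If $(\pi,V)$ is of trace class, then $D$ has discrete spectrum, its generalized eigenspaces $V_\lambda$ are finite-dimensional, and their sum is dense in $V$. For each $v\in V_\lambda$ there is $f\in C_c^\infty(G)$ with $\pi(f)v=v$. In particular $V_\lambda\subset V^\infty$.
\end{propo}

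\begin{proof}
If $d=0$, then $V$ is finite-dimensional and all is clear, so let $d>0$. We view $u=(\Delta-\lambda)^n$ as a distribution supported at $1$. Left and right convolution with $u$ are elliptic of order $2n$. Cutting off local fundamental solutions, we get distributions $E,E'$ and test functions $r,r'$, supported as close to $1$ as we wish, with
\begin{equation}\label{parametrix}
u*E=\delta_1-r,\qquad E'*u=\delta_1-r'.
\end{equation}
For given $k$ and large $n$, the distribution $E$ is a function of class $C^k$.

For $\alpha\in C_c^\infty(G)$ we have $\pi(\alpha)D=\pi(\alpha*\Delta)$ on the domain of $D$. If $(D-\lambda)^nv=0$, it follows that $0=\pi(\alpha*E'*u)v=\pi(\alpha)(v-\pi(r')v)$ for all $\alpha$. Hence $v=\pi(r')v$.

Fix a compact unit neighborhood. By the closed graph theorem there is $k$ such that the nuclear norm of $\pi(f)$ is $O(\|f\|_{C^k})$ for test functions supported there. By mollification, $\pi(f)$ is nuclear for all $C^k$-functions supported in its interior. Let $c>0$ be so large that $J=(D+c)^{-1}$ exists. Then (\ref{parametrix}) with $\lambda=-c$ gives
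\[
J^n=\pi(E)+J^n\pi(r),
\]
which is nuclear for large $n$. So $J^q$ is of trace class for $q=3n$. In particular the spectrum of $D$ is discrete and the $V_\lambda$ are finite-dimensional.

Let $0<\phi<2\pi$ and $\theta=(\pi-\phi)/2$. For $\arg z=\phi$ the real part of $e^{i\theta}(c-z)$ is $c\cos\theta+|z|\sin(\phi/2)$. By Theorem \ref{langlands} and the Hille--Yosida estimate,
\begin{equation}\label{ray}
(1-zJ)^{-1}=1+z(D+c-z)^{-1}
\end{equation}
stays bounded as $z\to\infty$ on this ray.

Let $W$ be the closed span of the $V_\lambda$. It is stable under $J$ and under (\ref{ray}). The operator $\bar J$ induced on $V/W$ has no non-zero spectrum, since the Riesz projections of $J^q$ at non-zero eigenvalues map into $W$. Write $\bar J^q=BTA$ by Lemma \ref{ideal}. Then $T'=TAB$ is a trace class operator on a Hilbert space with $\det(1-wT')=1$. This implies $\|(1-wT')^{-1}\|\le\exp(|w|\,\|T'\|_1)$, see \cite[Theorem V.5.1]{GK}. Consequently
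\[
(1-z\bar J)^{-1}=(1+z\bar J+\dots+z^{q-1}\bar J^{q-1})\big(1+z^qB(1-z^qT')^{-1}TA\big)
\]
is entire of order at most $q$. It is bounded on each ray other than the positive axis, and finitely many such rays cut the plane into sectors of angle less than $\pi/q$. By the Phragm\'en--Lindel\"of principle it is bounded, hence constant. So $\bar J=0$. Since $J$ has dense image, $W=V$.
\end{proof}

\begin{propo}\label{eigenvalue}
Let $(\pi,V)$ be a non-zero trace class representation of a locally compact group $G$. Then $\pi(f)$ has the eigenvalue $1$ for some $f\in C_c^\infty(G)$.
\end{propo}

\begin{proof}
Let $G'$ and $M$ be as in the previous section. For small $M$ the average over $M$ of a given non-zero vector is non-zero. So $V^M$ is a non-zero trace class representation of the Lie group $G'/M$, and Proposition \ref{complete} applies.
\end{proof}

\section{The filtration of a trace class representation}

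Now let $G$ be locally compact. The representations in this section are of trace class, unless we say otherwise. For $(\pi,V)$ let $\cA$ be the norm closure of $\pi(C_c^\infty(G))$. This is an algebra of compact operators, and the subrepresentations are the closed $\cA$-stable subspaces.

For $a\in\cA$ and $\lambda\ne0$ let $V(a,\lambda)$ be the generalized eigenspace. We write $V(f,\lambda)$ if $a=\pi(f)$. By Runge's theorem the Riesz projection $e$ onto $V(a,\lambda)$ is a limit of polynomials in $a$ without constant term. So $e\in\cA$, and $e$ induces the corresponding Riesz projection on every subquotient. In particular $(W_2/W_1)(a,\lambda)=W_2(a,\lambda)/W_1(a,\lambda)$.

\begin{lemma}\label{detect}
\begin{enumerate}
\item[(a)] If $W_1\subsetneq W_2$ are subrepresentations, then $W_1(f,1)\ne W_2(f,1)$ for some $f\in C_c^\infty(G)$.
\item[(b)] If there is an injective continuous intertwining map $V\to V'$ with dense image, then $V$ and $V'$ have the same character.
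\end{enumerate}
\end{lemma}

\begin{proof}
For (a) apply Proposition \ref{eigenvalue} to $W_2/W_1$. The map in (b) intertwines the Riesz projections. It therefore maps $V(f,\lambda)$ injectively onto a dense subspace of the finite-dimensional space $V'(f,\lambda)$.
\end{proof}

\begin{defn}
A \emph{filtration} of $V$ is a maximal chain $\cF$ of subrepresentations. A \emph{jump} of $\cF$ is a pair of members $V_i^-\subsetneq V_i$ with no member strictly between them. The jumps form a linearly ordered set $I$, and the quotients $V_i/V_i^-$ are the \emph{graded parts}.
\end{defn}

By Zorn's lemma every chain extends to a filtration. By maximality the graded parts are irreducible, and $\cF$ is stable under intersections and closures of unions. An $\N$-filtration, which we allow to be finite, becomes a filtration when $V$ is added to it. The point of the next theorem is that the graded parts account for all of $V$.

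\begin{satz}\label{spectral}
Let $(R,V)$ be a trace class representation of a locally compact group $G$, and let $\cF$ be any filtration of $V$.
\begin{enumerate}
\item[(a)] Between two distinct members of $\cF$ there is a jump. Hence each member is the closed span of the spaces $V_i$ it contains.
\item[(b)] Two irreducible trace class representations are equivalent if and only if they have the same character. We write $\widehat G_{\tr}$ for the set of equivalence classes.
\item[(c)] The number $m(\pi,V)$ of graded parts in the class $\pi\in\widehat G_{\tr}$ is finite. It depends only on $\pi$ and the character of $V$, and not on $\cF$.
\item[(d)] For $f\in C_c^\infty(G)$ we have the absolutely convergent expansion
\[
\tr R(f)=\sum_{\pi\in\widehat G_{\tr}}m(\pi,V)\tr\pi(f).
\]
\end{enumerate}
\end{satz}

\begin{proof}
Let $e\in\cA$ be an idempotent and $1\le k\le\dim eV$. The spaces $eW=W\cap eV$ with $W\in\cF$ form a finite chain. So the intersection of all members with $\dim eW\ge k$ again has this property. Likewise the closed union of all members with $\dim eW<k$ again has that property. These two members form a jump. Together with Lemma \ref{detect}(a) this proves (a). It also shows that the successive quotients of the finite chain are exactly the non-zero spaces $e(V_i/V_i^-)$. In particular
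\begin{equation}\label{count}
\dim V(f,\lambda)=\sum_{i\in I}\dim (V_i/V_i^-)(f,\lambda)\qquad(\lambda\ne0).
\end{equation}

For (b) and (c) we form $\cA$ for the direct sum of the finitely many representations to be compared. For an idempotent $e\in\cA$, the algebra $\mathcal B=e\cA e$ is finite-dimensional. We make three observations on subquotients $X,Y$.

First, if $X$ and $Y$ have the same character, then the $\mathcal B$-modules $eX$ and $eY$ have the same composition factors, with multiplicities. Indeed, the traces of the powers of an operator determine the product $\prod_j(1-z\lambda_j)$ over its eigenvalues. So a test function has the same non-zero eigenvalues, with multiplicities, on $X$ and on $Y$. By the norm continuity of Riesz projections the same holds for every $a\in\cA$. Thus each element of $\mathcal B$ has the same trace on $eX$ and $eY$, and the characters of the simple $\mathcal B$-modules are linearly independent.

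Secondly, if $X$ is irreducible, then $eX$ is zero or simple. For $0\ne x\in eX$ the space $\cA x$ is dense in $X$, so $\mathcal Bx=eX$.

Thirdly, if $X,Y$ are irreducible and $\vartheta:eX\to eY$ is an isomorphism of non-zero $\mathcal B$-modules, then $X$ and $Y$ are equivalent. Take $0\ne x\in eX$ and let $Z$ be the closure of $\cA(x,\vartheta x)$ in $X\oplus Y$. Then $eZ$ is the graph of $\vartheta$. Hence $Z$ contains neither $X$ nor $Y$, and by irreducibility it meets both in $0$. Its two projections are therefore injective. Being non-zero, they have dense image.

Now let $X$ be irreducible, and choose $e$ with $eX\ne0$ by Proposition \ref{eigenvalue}. For irreducible $Y$, Lemma \ref{detect}(b) and the three observations show that the following are equivalent: $Y$ is equivalent to $X$; it has the character of $X$; and $eY\cong eX$. This proves (b). It also identifies $m(X,V)$ with the multiplicity of $eX$ in the finite-dimensional module $eV$, so that (c) follows from the first observation. Finally we multiply (\ref{count}) by $\lambda$ and sum over $\lambda$. The double sum converges absolutely by Lemma \ref{ideal}, and (d) follows.
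\end{proof}

We call $\pi$ a \emph{constituent} of $V$ if $m(\pi,V)>0$, and we call $\sum_\pi m(\pi,V)$ the \emph{length} of $V$. Two examples show the limits of the theorem.

\begin{example}
Every linearly ordered set $I$ can be forced as the index set. Let $U$ be the discrete group of operators on $\ell^2(I)$ generated by the elementary matrices $1+E_{ij}$ with $i<j$. Let the compact group $K=\{\pm1\}^I$ act diagonally. Each open subgroup of $K$ has a finite-dimensional fixed space, so $\ell^2(I)$ is a trace class representation of $U\rtimes K$. Its subrepresentations are the spaces $\ell^2(I')$ for the initial segments $I'\subset I$.
\end{example}

\begin{example}
It is not enough that all $\pi(f)$ be compact, even for $G=\R$. The compact semigroup of fractional integrals on $L^2(0,1)$ has a boundary group on the imaginary axis, and its generator has compact resolvent and empty spectrum \cite[Section 23.16]{HP}. So test functions act by compact operators. A closed subspace stable under the group is stable under all resolvents, hence under the Volterra operator. The subrepresentations are therefore the spaces $L^2(a,1)$, and no subquotient is irreducible.
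\end{example}

\section{Tame representations}

In this section $G$ is a second countable Lie group and representations are of trace class. This class is stable under tensor products with finite-dimensional representations.

\begin{defn}
A representation $W$ is \emph{small} if $F\otimes W$ has finite length for every finite-dimensional representation $F$ of $G$. A representation is \emph{tame} if it is the closed span of its small subrepresentations.
\end{defn}

\begin{lemma}\label{tame}
\begin{enumerate}
\item[(a)] A tame representation has an $\N$-filtration.
\item[(b)] Tameness passes to closed spans, to subquotients and to tensor products with finite-dimensional representations.
\item[(c)] If $V$ is tame for the identity component $G^0$, then it is tame for $G$.
\item[(d)] If $V$ has an $\N$-filtration, then every non-zero subrepresentation of $V$ contains an irreducible one.
\end{enumerate}
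\end{lemma}

\begin{proof}
Multiplicities are additive in short exact sequences. If a continuous intertwining map $V\to V'$ has dense image, then $m(\pi,V')\le m(\pi,V)$, by Lemma \ref{detect}(b) for the quotient of $V$ by the kernel. So the closed span of finitely many small subrepresentations is small. Moreover, if $V$ is the closed span of subrepresentations $W_\alpha$, then each $V(f,\lambda)$ with $\lambda\neq0$ lies in the span of finitely many of them. By Proposition \ref{eigenvalue} it follows that every constituent of $V$ is a constituent of some $W_\alpha$.

(a) The space $V$ is separable by Proposition \ref{complete}. So there is an increasing sequence of small subrepresentations with dense union, and we refine it.

(b) Only the case of a subrepresentation $X\subset V$ needs an argument. Each $X(f,1)$ lies in a small $W\subset V$, hence in the small representation $X\cap W$. Now use Lemma \ref{detect}(a).

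(c) Let $W\subset V$ be small for $G^0$, and let $W'$ be the closed span of its $G$-translates. Given $F$, let $\sigma_1,\dots,\sigma_r$ be the $G^0$-constituents of $F\otimes W$. Every $G^0$-constituent of $F\otimes W'$ is $G$-conjugate to some $\sigma_j$. The set of $G^0$-constituents of a non-zero $G$-subquotient of $F\otimes W'$ is non-empty and stable under conjugation, so it contains some $\sigma_j$. Hence the $G$-length of $F\otimes W'$ is at most $\sum_jm(\sigma_j,(F\otimes V)|_{G^0})<\infty$.

(d) For $X\ne0$ some $X(f,1)$ is non-zero, and it lies in some $V_i$. Then $X\cap V_i$ is non-zero and of finite length.
\end{proof}

For reductive groups we quote two algebraic facts, in a form that allows an infinite center. Let $\g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of a reductive Lie algebra, with the center included in $\mathfrak k$. Let $Z(\g_\C)$ be the center of $U(\g_\C)$.

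\begin{satz}\label{algebraic}\emph{\cite{kostant}, \cite{BB}}
Let $M$ be a finitely generated $U(\g_\C)$-module on which $\mathfrak k$ and $Z(\g_\C)$ act locally finitely. Then $F\otimes M$ has the same properties for every finite-dimensional module $F$, and $M$ has finite length.
\end{satz}

The first assertion is Kostant's. For the second one reduces to semisimple $\g$ and a module with an infinitesimal character. The characteristic variety of its localization on the flag variety lies in the conormal bundles of the finitely many orbits of $\mathfrak k_\C$. So the localization is holonomic and has finite length. For a dominant parameter the global section functor is exact, recovers $M$, and sends simple objects to simple modules or to zero.

\begin{propo}\label{reductive}
If $\g$ is reductive, then every trace class representation $(\pi,V)$ of $G$ is tame.
\end{propo}

\begin{proof}
We may assume $G$ connected. Choose an invariant form which is negative definite on $\mathfrak k$ and positive definite on $\mathfrak p$. Define $\Delta$ by orthonormal bases $(X_j)$ of $\mathfrak k$ and $(Y_j)$ of $\mathfrak p$. Then
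\begin{equation}\label{casimir}
\Delta=-\Omega-2\sum_jX_j^2,
\end{equation}
where $\Omega\in Z(\g_\C)$ is the Casimir element. So $V_\lambda$ is stable under $\mathfrak k$ and $Z(\g_\C)$, and Theorem \ref{algebraic} applies to $M=U(\g_\C)V_\lambda$.

For $v\in V_\lambda$ and $\xi\in V^*$, the function $g\mapsto\xi(\pi(g)v)$ is annihilated by a power of $\Delta-\lambda$, hence is real-analytic. It vanishes if $\xi$ annihilates $M$. Thus $W=\overline M$ is the subrepresentation generated by $V_\lambda$. By Proposition \ref{complete} it suffices to show that $W$ is small.

By Theorem \ref{algebraic} and (\ref{casimir}), $\Delta$ acts locally finitely on the dense subspace $F\otimes M$ of $F\otimes W$. This subspace is therefore stable under the Riesz projections of the Laplacian, and so it contains their finite-dimensional images. By Proposition \ref{complete}, every subrepresentation $X\subset F\otimes W$ is then the closure of the submodule $X\cap(F\otimes M)$. As $F\otimes M$ has finite length, so has $F\otimes W$.
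\end{proof}

\section{The filtration for a uniform lattice in a Lie group}

Let $G$ be a connected Lie group and $\Gamma\subset G$ a uniform lattice. In this section all representations of lattices are finite-dimensional. Then $L^2(\Gamma\bs G,\chi)$ is of trace class, because $R(f)$ has a smooth kernel on a compact manifold.

\begin{defn}
A \emph{motion quotient} of $G$ is a continuous homomorphism
\[
G\to E\rtimes\SO(E),\qquad g\mapsto(t(g),k(g)),
\]
where $E\ne0$ is a Euclidean vector space, the image contains all translations, and $k(G)$ fixes no non-zero vector.
\end{defn}

\begin{satz}\label{lie}
Consider the following conditions.
\begin{enumerate}
\item[(A)] There is no motion quotient such that $k(\Gamma')$ fixes a non-zero vector for some finite index subgroup $\Gamma'\subset\Gamma$.
\item[(B)] For every finite-dimensional representation $\chi$ of $\Gamma$, the space $L^2(\Gamma\bs G,\chi)$ has an $\N$-filtration.
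\item[(C)] There is no motion quotient such that $k(\Gamma)$ is finite.
\end{enumerate}
Then \emph{(A)} implies \emph{(B)}, and \emph{(B)} implies \emph{(C)}. If $\g$ has no compact simple quotient, the three conditions are equivalent.
\end{satz}

In a motion quotient, $E$ is an abelian ideal in a quotient of $\g$. As a $G$-module it is therefore a subquotient of the radical of $\g$. So (A) holds if $\Ad(\Gamma)$ is Zariski dense in $\Ad(G)$. It also holds if $\g$ is the direct sum of a semisimple and a nilpotent algebra, for then there is no motion quotient.

To prepare the proof, let $N$ be the nilradical of $G$, and let $G_c$ be the largest compact connected semisimple normal subgroup. The Lie algebra of $G/N$ is reductive.

\begin{satz}\label{mostow}\emph{\cite[Lemma 3.9]{mostow}, \cite{geng}}
The group $\Gamma\cap NG_c$ is a uniform lattice in $NG_c$. In particular, if $G_c=1$, then $\Gamma N$ is closed and $\Gamma N/N$ is a uniform lattice in $G/N$.
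\end{satz}

\begin{lemma}\label{stabilizer}
Let $Q$ be a connected Lie group with reductive Lie algebra $\mathfrak q$, and let $\Lambda\subset Q$ be a uniform lattice. If $L\subset Q$ is a closed subgroup in which $\Lambda\cap L$ is cocompact, then its Lie algebra $\mathfrak l$ is reductive.
\end{lemma}

\begin{proof}
We recall why $\Ad(\gamma)$ is semisimple for $\gamma\in\Lambda$. By the Jordan decomposition, $\gamma=s\exp X$ with $\Ad(s)$ semisimple and $X\in[\mathfrak q,\mathfrak q]$ nilpotent and fixed by $\Ad(s)$. By Jacobson--Morozov there is $Y$ with $[Y,X]=X$. Projecting $Y$ to the fixed space of $\Ad(s)$ preserves this equation. Then $\exp(-tY)\gamma\exp(tY)\to s$ as $t\to\infty$. The conjugacy class of $\gamma$ is closed because $\Lambda$ is uniform, and so $X=0$.

We may assume $L$ connected. Let $N_L$ be its nilradical. The Zariski closure of $\Ad_Q(N_L)$ is connected and nilpotent, and it commutes with the compact group $\Ad_Q(L_c)$. Hence taking the unipotent part of $\Ad_Q(g)$ is a continuous homomorphism on $N_LL_c$. It is trivial on $\Lambda\cap N_LL_c$, so by Theorem \ref{mostow} its image is compact, and therefore trivial. On the other hand $[\mathfrak l,\operatorname{rad}\mathfrak l]$ lies in the nilradical and acts nilpotently on $\mathfrak q$. So it lies in the center of $\mathfrak q$ and in $[\mathfrak q,\mathfrak q]$, whence it is zero.
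\end{proof}

In the next three statements \emph{we assume that $G$ is simply connected and $G_c=1$}. Then $N$ is simply connected, and $\Gamma_N=\Gamma\cap N$ is a uniform lattice in $N$. The group $G$ acts on homomorphisms and on representations $\tau$ of $N$ by $(g\tau)(n)=\tau(g^{-1}ng)$.

\begin{lemma}\label{invariant}
Assume \emph{(A)}. Let $\Gamma'\subset\Gamma$ have finite index, and let $\eta':\Gamma'N\to\R$ be a continuous homomorphism. Then $\eta=\eta'|_N$ extends to a continuous homomorphism $G\to\R$.
\end{lemma}

\begin{proof}
With a cut-off function $b$ for $\Gamma'N$ put $\beta(x)=\int_{\Gamma'N}\eta'(p)b(p^{-1}x)\,dp$. Then $\beta(px)=\eta'(p)+\beta(x)$.

As $\Gamma'$ fixes $\eta\in\Hom(N,\R)$, the $G$-orbit of $\eta$ is compact, and its span has an invariant inner product. Write $\eta=\eta_0+\eta_1$, where $\eta_0$ is $G$-fixed and $\eta_1$ lies in the orthogonal complement $E$ of the fixed vectors in this span. The orbit of $\eta_1$ spans $E$. Using the invariant probability measure, define
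\[
t(g)=\int_{\Gamma'\bs G}\big(\beta(xg)-\beta(x)\big)\,x^{-1}\eta_1\,dx\ \in E.
\]
Then $t(gh)=t(g)+g\,t(h)$. For $n\in N$ we have $\beta(xn)-\beta(x)=(x^{-1}\eta)(n)$. The integral of $x^{-1}\eta_1$ is $G$-fixed, hence zero, and so
\[
t(n)=\int_{\Gamma'\bs G}(x^{-1}\eta_1)(n)\;x^{-1}\eta_1\,dx.
\]
Evaluation maps $N$ onto $E^*$, and $\ell\mapsto\int\ell(x^{-1}\eta_1)\,x^{-1}\eta_1\,dx$ is a positive definite map $E^*\to E$. Thus $t(N)=E$, while $N$ acts trivially on $E$. If $E\ne0$, we have found a motion quotient in which $\Gamma'$ fixes $\eta_1\ne0$, contrary to (A).

So $\eta$ is $G$-fixed. Then $g\mapsto\int_{\Gamma'\bs G}(\beta(xg)-\beta(x))\,dx$ is a homomorphism which extends it.
\end{proof}

\begin{propo}\label{untwist}
Assume \emph{(A)}. If $L^2(\Gamma\bs G,\chi)$ is tame whenever $\chi|_{\Gamma_N}$ is unitary, then it is tame for all $\chi$.
\end{propo}

\begin{proof}
We first remove the unipotent part of $\chi|_{\Gamma_N}$. By Ado's theorem, $G$ has a finite-dimensional representation $F_0$ on which $\mathfrak n_\C$ acts faithfully by nilpotent operators. Let $\mathbf H$ and $\mathbf N$ be the Zariski closures of the images of $\Gamma$ and $\Gamma_N$ under $\chi\oplus F_0$. The group $\mathbf N$ is nilpotent, so $\mathbf N^0$ is the direct product of a torus and a unipotent group $\mathbf U$. The latter is normal in $\mathbf H$.

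We claim that $\mathbf U$ acts faithfully on $F_0$. Taking unipotent parts maps a finite index subgroup of $\Gamma_N$ homomorphically to a Zariski dense subgroup of $\mathbf U$. By Malcev's theorem this map extends to $N$, and it induces a surjection $\mathfrak n_\C\to\operatorname{Lie}\mathbf U$. By uniqueness of the extension, the composite with $\operatorname{Lie}\mathbf U\to\mathfrak{gl}(F_0)$ is the given faithful action of $\mathfrak n_\C$. The claim follows.

Hence the sum of $F_0$ and a faithful representation of $\mathbf H/\mathbf U$ is faithful for $\mathbf H$. Every rational representation is a subquotient of a finite sum of tensor products of a faithful one and its dual. So $\chi$ is a subquotient of a finite sum of representations $F\otimes\chi_0$, where $F$ extends to $G$ and $\chi_0$ factors through $\mathbf H/\mathbf U$. The functor $L^2(\Gamma\bs G,\cdot)$ is exact. By (\ref{tensor}) and Lemma \ref{tame}(b) we may replace $\chi$ by $\chi_0$.

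Now the identity component of the Zariski closure of $\chi(\Gamma_N)$ is a torus. This torus is central in the closure, since the finite component group acts unipotently on its character lattice. On each weight space $\Gamma_N$ therefore acts with finite image modulo scalars. It follows that $V_\chi=\bigoplus_\eta V_\chi^\eta$ with $\eta\in\Hom(\Gamma_N,\R)=\Hom(N,\R)$, where $\Gamma_N$ acts on $V_\chi^\eta$ by $e^\eta$ times a unitarizable representation.

The group $\Gamma$ permutes the non-zero summands. On the stabilizer $\Gamma'$ of $V_\chi^\eta$, the homomorphism
\[
\gamma\mapsto(\dim V_\chi^\eta)^{-1}\log\big|\det\chi(\gamma)|_{V_\chi^\eta}\big|
\]
extends $\eta|_{\Gamma_N}$. Together with $\eta$ it defines a continuous homomorphism on $\Gamma'N$. By Lemma \ref{invariant}, $e^\eta$ extends to a character of $G$, and in particular $\Gamma'=\Gamma$. Twisting $V_\chi^\eta$ by the inverse of this character makes it unitary on $\Gamma_N$. By (\ref{tensor}) this does not affect tameness.
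\end{proof}

\begin{propo}\label{mackey}
Let $\chi|_{\Gamma_N}$ be unitary. Then $V=L^2(\Gamma\bs G,\chi)$ is the closed span of subrepresentations $V^\tau$, indexed by certain $\tau$ in the unitary dual $\widehat N$, with the following properties. If $G_\tau$ is the stabilizer of $\tau$, then $G_\tau/N$ has reductive Lie algebra. There are a central extension $L$ of $G_\tau/N$ by the circle $\T$, a uniform lattice $\Lambda\subset L$ and a finite-dimensional representation $\alpha$ of $\Lambda$, such that $V^\tau$ is tame if $L^2(\Lambda\bs L,\alpha)$ is tame.
\end{propo}

\begin{proof}
Put $P=\Gamma N$, and let $\rho$ be the representation of $P$ on
\[
\cH=L^2(\Gamma\bs P,\chi)=L^2(\Gamma_N\bs N,\chi).
\]
It is unitary on $N$. So $\cH$ is an orthogonal sum of non-zero isotypes $\cH_\sigma$ of finite multiplicity, with $\sigma$ in a set $\Sigma\subset\widehat N$, and $\rho(p)\cH_\sigma=\cH_{p\sigma}$. By induction in stages, $V$ consists of the functions $\varphi:G\to\cH$ with $\varphi(px)=\rho(p)\varphi(x)$. As norm we take the $L^2$-norm over a relatively compact fundamental domain for $P/N$ in $G/N$. Then $N$ acts unitarily on $V$, by $R(n)\varphi(x)=\rho(xnx^{-1})\varphi(x)$.

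For $\tau\in\Sigma$ let $V^\tau$ consist of the $\varphi$ with values in the Hilbert sum of the $\cH_\sigma$ with $\sigma\in\Gamma\tau$. Then $V$ is the Hilbert sum of these subrepresentations, one for each orbit. Fix $\tau$. The group $G_\tau$ is closed, because points of $\widehat N$ are closed. Put $P_\tau=P\cap G_\tau$.

\emph{Step 1. $P_\tau$ is cocompact in $G_\tau$.} Write $G=\Gamma C$ with $C$ compact. If $f\in C_c^\infty(N)$ is a probability density with sufficiently small support around $1$, then $\|(c\tau)(f)\|\ge1/2$ for all $c\in C$. Since $\rho(f)$ is compact, $C\tau\cap\Sigma$ is finite. If $\gamma c\in G_\tau$, then $\gamma^{-1}\tau=c\tau$ lies in this finite set. So $\gamma$ lies in one of finitely many cosets $(\Gamma\cap G_\tau)\gamma_j$. This proves the claim, and Lemma \ref{stabilizer} shows that $G_\tau/N$ has reductive Lie algebra.

\emph{Step 2. Passage to $G_\tau$.} Let $(R_U,U)$ be the representation of $G_\tau$ on $L^2(P_\tau\bs G_\tau,\cH_\tau)$. For $\varphi\in V^\tau$ let $\psi$ be its $\cH_\tau$-component, so that
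\begin{equation}\label{poincare}
\varphi(x)=\sum_{p\in P/P_\tau}\rho(p)\psi(p^{-1}x).
\end{equation}
Put $\Psi(x)(y)=\psi(yx)$ for $x\in G$ and $y\in G_\tau$. The map $\varphi\mapsto\Psi$ is a continuous equivariant injection of $V^\tau$ into the space of locally square integrable functions $\Psi:G\to U$ with $\Psi(yx)=R_U(y)\Psi(x)$. We identify $\varphi$ with $\Psi$. Suppose that such a function is supported over a fixed compact subset of $G_\tau\bs G$. By Step 1, only a fixed finite set of terms of (\ref{poincare}) then contributes on the fundamental domain. Hence all such functions belong to $V^\tau$, and on them the two topologies agree.

The unitary representation $R|_N$ has a spectral measure on $\widehat N$, with values in the von Neumann algebra generated by $R(N)$, see \cite[Section 8.6]{dixmier}. On the $\cH_\sigma$-component of $\varphi(x)$ the group $N$ acts by a multiple of $x^{-1}\sigma$. So the projection belonging to a Borel set $B\subset\widehat N$ multiplies $\Psi(x)$ by $\mathbf 1_B(x^{-1}\tau)$. The map $x\mapsto x^{-1}\tau$ is an injective Borel map $G_\tau\bs G\to\widehat N$ of standard Borel spaces, so every Borel subset of $G_\tau\bs G$ is the preimage of some $B$. It follows that every subrepresentation $W\subset V^\tau$ is stable under multiplication by bounded Borel functions on $G_\tau\bs G$. By cutting off and then applying $R(f)$ with $f\in C_c(G)$, we see that the space $W_c$ of continuous $\Psi\in W$ with compact support modulo $G_\tau$ is dense in $W$.

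For a subrepresentation $X\subset U$ let $\mathcal I(X)$ be the subrepresentation of all $X$-valued $\Psi\in V^\tau$. The functions $x\mapsto\int_{G_\tau}f(y^{-1}x)R_U(y)u\,dy$, with $f\in C_c(G)$ and $u\in X$, show that the values at $1$ of $\mathcal I(X)_c$ are dense in $X$. Conversely, given $W$, let $X$ be the closure of $\{\Psi(1):\Psi\in W_c\}$. It is $G_\tau$-stable. By translation, the values of $W_c$ at any point form a dense subspace of $X$, so $W\subset\mathcal I(X)$. With a partition of unity on $G_\tau\bs G$, each element of $\mathcal I(X)_c$ is a locally uniform limit of elements of $W_c$ supported over a fixed compact set. Hence $W=\mathcal I(X)$. Thus $\mathcal I$ is an order isomorphism between the subrepresentations of $U$ and those of $V^\tau$.

\emph{Step 3. Removal of $N$.} Let $H_\tau$ be the space of $\tau$. Let $\widetilde G_\tau$ be the group of pairs $(g,T)$, where $g\in G_\tau$ and $T$ is a unitary operator on $H_\tau$ with $T\tau(n)T^{-1}=\tau(gng^{-1})$. This is a Lie group and a central extension of $G_\tau$ by $\T$, see \cite{mackey}. It contains $N$ as the normal subgroup of pairs $(n,\tau(n))$. Put $L=\widetilde G_\tau/N$, and let $\widetilde\Lambda\subset L$ be the preimage of the uniform lattice $P_\tau/N$.

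Write $\cH_\tau=H_\tau\otimes V_\alpha$ with $V_\alpha$ finite-dimensional. By Schur's lemma, $\rho(p)=T\otimes\alpha(p,T)$ on $\cH_\tau$ for $p\in P_\tau$, where $\alpha$ is a representation of $\widetilde\Lambda$. Sending $u\in U$ to the function $(y,T)\mapsto(T^{-1}\otimes1)u(y)$ gives an isomorphism of $\widetilde G_\tau$-representations
\[
U\cong H_\tau\,\widehat\otimes\,U_0,\qquad U_0=L^2(\widetilde\Lambda\bs L,\alpha).
\]
Here $N$ acts by $\tau\otimes1$. So the subrepresentations of $U$ are the spaces $H_\tau\widehat\otimes X_0$, with $X_0$ a subrepresentation of $U_0$.

An element $z\in\T$ acts on $V_\alpha$ by $z^{-1}$. Hence $\Lambda=\{\lambda\in\widetilde\Lambda:\det\alpha(\lambda)>0\}$ meets $\T$ in a finite group and satisfies $\Lambda\T=\widetilde\Lambda$. So $\Lambda$ is a uniform lattice in $L$, and $U_0$ is a subrepresentation of $L^2(\Lambda\bs L,\alpha)$. If the latter is tame, so is $U_0$.

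\emph{Step 4. If $X_0\subset U_0$ is small, so is $W=\mathcal I(H_\tau\widehat\otimes X_0)$.} It suffices to test with irreducible $F$. The radical of $G$ acts on $F$ by scalars. After twisting by a character of the simply connected group $G$ we may therefore assume that $F$ is trivial on $N$, so that it defines a representation of $L$. We apply Steps 2 and 3 to $F\otimes\chi$. By (\ref{tensor}) this replaces $V^\tau$ and $U_0$ by $F\otimes V^\tau$ and $F\otimes U_0$, and $F\otimes W$ corresponds to $F\otimes X_0$. These two therefore have the same finite length. As an order isomorphism preserves closed spans, the proposition follows.
\end{proof}

The last preparation describes the obstruction. Let $K\subset\SO(E)$ be compact and connected, and let $\zeta:E\to\C$ be real-linear. Let $W_\zeta$ be the representation of $E\rtimes K$ on $L^2(K)$ given by
\[
\big((v,k)u\big)(x)=e^{\zeta(xv)}u(xk).
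\]

\begin{lemma}\label{obstruction}
Suppose that $\zeta\ne0$ and that $\zeta\circ\iota(z)=z^m\zeta$ for a continuous homomorphism $\iota:\T\to K$ and some $m>0$. Then $W_\zeta$ has no irreducible subrepresentation.
\end{lemma}

\begin{proof}
For $n\in\Z$ let $W_n$ be the closed span of the functions with $u(\iota(z)x)=z^ju(x)$ for some $j\ge n$. The translations are generated by the bounded operators of multiplication by $\ell_v(x)=\zeta(xv)$, and $\ell_vW_n\subset W_{n+m}$. So the $W_n$ are subrepresentations, and their intersection is $0$.

Suppose $X\subset W_\zeta$ is irreducible. It contains a non-zero $K$-finite function. This lies in some $W_n$, so $X\subset W_n$. The closed span of the spaces $\ell_vX$ is a subrepresentation of $X$. It is non-zero, as the analytic function $\ell_v$ is non-zero almost everywhere when $\zeta(v)\neq0$. So it equals $X$, and $X\subset W_{n+m}$. Iterating gives $X=0$, a contradiction.
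\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
Assume (A). We show that $L^2(\Gamma\bs G,\chi)$ is tame, which gives (B).

We may pass to the universal cover of $G$. This preserves (A), because the image of a motion quotient has trivial center. Now $G=G_c\times G_1$. The projection $\Gamma_1$ of $\Gamma$ to $G_1$ is a uniform lattice which satisfies (A). For $\delta\in\widehat{G_c}$, the $\delta$-isotype of $L^2(\Gamma\bs G,\chi)$ is
\[
\delta\otimes L^2\big(\Gamma_1\bs G_1,(\chi\otimes\delta^*)^{\Gamma\cap G_c}\big).
\]
So we may assume $G_c=1$. By Propositions \ref{untwist} and \ref{mackey} it remains to treat the spaces $L^2(\Lambda\bs L,\alpha)$. Restricted to $L^0$, such a space is a finite sum of spaces of the same kind for uniform lattices in $L^0$. By Lemma \ref{tame}(c) it suffices that these be tame.

Suppose first that $\g$ is the direct sum of a semisimple and a nilpotent algebra. The reductions preserve this property. Then $G$ acts on $N$ by inner automorphisms, so $G_\tau/N=G/N$ is semisimple. The Lie algebra of $L$ is therefore reductive, and Proposition \ref{reductive} applies. Since (A) is automatic here, we have tameness for all uniform lattices in such groups and all twists.

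In general the Lie algebra of $L$ is a central extension by $\R$ of a reductive algebra $\mathfrak s\oplus\mathfrak a$, with $\mathfrak s$ semisimple and $\mathfrak a$ abelian. The preimage of $\mathfrak a$ is a nilpotent ideal, on which a Levi subalgebra acts trivially by complete reducibility. So $L^0$ falls under the case just treated. This proves (B).

Next suppose that (C) fails. Then $\Gamma'=\Gamma\cap\ker k$ has finite index, and $K=k(G)$ is compact, connected and non-trivial. Choosing a weight vector for a circle in $K$, we find $\zeta$ as in Lemma \ref{obstruction}. Let $\chi$ be induced to $\Gamma$ from the character $\chi'=e^{\zeta\circ t}$ of $\Gamma'$. The functions $g\mapsto e^{\zeta(t(g))}u(k(g))$ with $u\in L^2(K)$ form a subrepresentation of $L^2(\Gamma'\bs G,\chi')\cong L^2(\Gamma\bs G,\chi)$. It is the pullback of $W_\zeta$ under the surjection $G\to E\rtimes K$. By Lemmas \ref{obstruction} and \ref{tame}(d), condition (B) fails.

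Finally suppose that $\g$ has no compact simple quotient and that (A) fails. The Lie algebra of $k(G)$ is a quotient of $\g$ contained in $\mathfrak{so}(E)$, so $k(G)$ is abelian. The fixed space $E'\ne0$ of $k(\Gamma')$ is therefore $G$-stable. Orthogonal projection to $E'$ gives a motion quotient in which $\Gamma'$ acts by translations, so (C) fails.
\end{proof}

\begin{example}
Let $G=\C\rtimes\T$ be the motion group of the plane, $\Gamma=\Z[i]$ and $\chi(\gamma)=e^\gamma$. Then $L^2(\Gamma\bs G,\chi)$ contains $W_\zeta$ for $\zeta(v)=v$, so it has no $\N$-filtration.
\end{example}

\begin{example}\label{salem}
If compact simple quotients are allowed, (C) does not imply (B). Let $A$ be the companion matrix of the irreducible polynomial $x^4-x^3-x^2-x+1$. Over $\R$ it is the sum of $\operatorname{diag}(\mu,\mu^{-1})$ on a plane $E_1$, with $\mu>1$, and a rotation $r$ of infinite order of a Euclidean plane $E_2$. Put $E=E_2\oplus\R$ and
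\[
G=(E_1\rtimes\R)\times(E\rtimes\SO(E)),
\]
where $s\in\R$ acts by $\operatorname{diag}(\mu^s,\mu^{-s})$. The element $\gamma_0=(1,r)\in\R\times\SO(E)$ acts on $E_1\oplus E=\R^5$ by $A\oplus1$, so $\Gamma=\Z^5\rtimes\langle\gamma_0\rangle$ is a uniform lattice. The linear part of any motion quotient is a subquotient of the radical, hence is $E$. So (C) holds.

Let $\xi\ne0$ be an integral linear form on $\R^4$. By irreducibility it is non-zero on both $E_1$ and $E_2$. Put $c=2\pi\|\xi|_{E_2}\|$, and define $\chi(n\gamma_0^j)=e^{cn_5}$. Summation over $\langle\gamma_0\rangle$ embeds the representation induced from the character $e^{2\pi i\xi(n)+cn_5}$ of $\R^5$ as a subrepresentation of $L^2(\Gamma\bs G,\chi)$. Indeed, the terms are orthogonal, since the forms $\xi\circ A^j$ are distinct.

This induced representation is the outer tensor product of an irreducible unitary representation of $E_1\rtimes\R$ and of $W_\zeta$, where $\zeta=2\pi i\xi|_{E_2}+cn_5$. So its subrepresentations correspond to those of $W_\zeta$. The real and imaginary parts of $\zeta$ are orthogonal and of equal length, so Lemma \ref{obstruction} applies to the rotations of the plane they span. Thus (B) fails.
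\end{example}

\section{The trace formula}

\begin{satz}\label{traceformula}
Let $H$ be a closed cocompact subgroup of a locally compact group $G$, and let $\chi$ be a representation of $H$ on a Hilbert space. The representation $R$ on $L^2(H\bs G,\chi)$ is of trace class if and only if $\chi$ is. In that case, for every $f\in C_c^\infty(G)$,
\[
\sum_{\pi\in\widehat G_{\tr}}m_{H,\chi}(\pi)\tr\pi(f)=\int_Gb(x)\,\tr\Big(\int_Hf(x^{-1}hx)\chi(h)\,dh\Big)\,dx,
\]
and the sum converges absolutely. Here $m_{H,\chi}(\pi)$ is the finite multiplicity of $\pi$ among the graded parts of any filtration of $L^2(H\bs G,\chi)$. Two pairs $(H,\chi)$ which give the same right-hand side for all $f$ have the same multiplicities.

The filtration can be chosen to be an $\N$-filtration if $G$ is a connected Lie group and either $\g$ is reductive, or $H$ is a uniform lattice satisfying \emph{(A)}.
\end{satz}

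\begin{proof}
Put $k_f(x,y)=\int_Hf(x^{-1}hy)\chi(h)\,dh$. For $\varphi\in V=L^2(H\bs G,\chi)$ we compute
\begin{align*}
R(f)\varphi(x)&=\int_Gf(x^{-1}y)\varphi(y)\,dy\\
&=\int_H\int_Gb(h^{-1}y)f(x^{-1}y)\varphi(y)\,dy\,dh\\
&=\int_Gk_f(x,y)\varphi(y)\,b(y)\,dy.
\end{align*}
For $v\in V_\chi$ the function $k_f(\cdot,y)v$ lies in $V$, and
\begin{equation}\label{convolution}
R(f_1)\big(k_{f_2}(\cdot,y)v\big)=k_{f_1*f_2}(\cdot,y)v.
\end{equation}
With $C$ as in Definition \ref{hilbertspace}, we view $V$ as a closed subspace of $L^2(C,V_\chi)$. Let $K_f$ be the operator on $L^2(C,V_\chi)$ with kernel $k_f(x,y)b(y)$. It has image in $V$ and restricts to $R(f)$ there. By (\ref{convolution}) we have $K_{f_1}K_{f_2}=K_{f_1*f_2}$.

Suppose that $\chi$ is of trace class. By the closed graph theorem it maps $C_c^\infty(H)$ continuously to the Hilbert--Schmidt operators. So $k_f$ is continuous in the Hilbert--Schmidt norm, and $K_f$ is a Hilbert--Schmidt operator. For $f=f_1*f_2$ it follows that $K_f$ and $R(f)$ are of trace class, and
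\begin{align*}
\tr R(f)=\tr K_f&=\int_G\int_G\tr\big(k_{f_1}(x,y)k_{f_2}(y,x)\big)\,b(y)b(x)\,dy\,dx\\
&=\int_Gb(x)\tr k_f(x,x)\,dx.
\end{align*}
By Dixmier--Malliavin this extends to all $f$, and we have the geometric side. The spectral side and the assertions on multiplicities are Theorem \ref{spectral}. The last assertion follows from Proposition \ref{reductive}, Lemma \ref{tame}(a) and Theorem \ref{lie}.

Conversely, suppose that $R$ is of trace class. By (\ref{convolution}), the operator $\chi((f_1*f_2*f_3)|_H)$ is the composite of the bounded map $v\mapsto k_{f_3}(\cdot,1)v$, the operator $R(f_2)$, and the bounded map $\varphi\mapsto R(f_1)\varphi(1)$. So it is of trace class. Since the functions $(f_1*f_2*f_3)|_H$ span $C_c^\infty(H)$, the representation $\chi$ is of trace class.
\end{proof}

If $H=\Gamma$ is discrete, then $\chi$ is of trace class exactly when it is finite-dimensional. The geometric side is then $\int_{\Gamma\bs G}\sum_\gamma f(x^{-1}\gamma x)\tr\chi(\gamma)\,dx$, and grouping by conjugacy classes gives (\ref{selberg}). Suppose moreover that $G$ is connected semisimple with finite center. The proof of Proposition \ref{reductive} shows that each $\pi\in\widehat G_{\tr}$ is the closure of a Harish-Chandra module, and equality of characters means isomorphism of these modules \cite[Chapter X]{knapp}. So in this case we recover the theorem of \cite{DM}.

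\end{document}
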